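\documentclass[a4paper,twoside]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{tikz}
\title{\sc The Nearest Vertex and the Rigidity of Cube Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tw}{\sc Theorem}
\newtheorem{uw}{\sc Remark}
\newenvironment{uwa}{\begin{uw} \rm}{\end{uw}}
\def\proof{\noindent \textit{Proof.\,\,\,}}
\def\zet{\mathbb{Z}}
\def\er{\mathbb{R}}

\begin{document}
\maketitle
\begin{abstract}
The rigidity theorem of Kisielewicz and Przes{\l}awski for packings of $\er^d$ by unit cubes is proved by counting the white and the black corners of a single box.
\end{abstract}

\medskip
Write $I=[0,1)^d$ and $[d]=\{1,\ldots,d\}$. A \textit{packing} is a family $I+S=\{I+s\colon s\in S\}$, $S\subset\er^d$, of pairwise disjoint translates of $I$; it is called a \textit{tiling} of its union $F$. Following \cite{KP}, we call $F$ \textit{rough} if it contains no translates of $I$ besides the members of $I+S$, and \textit{rigid} if it has no tiling besides $I+S$. A rough set is rigid, since no proper subfamily of a packing has the same union. Two vectors $t,t'\in\er^d$ form an \textit{odd pair} if $t-t'$ lies in $\{-1,0,1\}^d$ and has an odd number of non-zero coordinates.

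The rigidity conjecture of Lagarias and Shor \cite{LS} on 2-extremal cube tilings was settled by Kisielewicz and Przes{\l}awski through their theory of polyboxes \cite{KPp}. In \cite{KP} the same authors derived it from Theorem \ref{rt} below, which they proved twice. One proof deforms the packing, turns volumes into polynomials, and compares leading terms. The other selects a translation vector with the most non-zero coordinates, passes to a coordinate subspace, shrinks to a sufficiently small neighbourhood of a vertex, colours it like a chess board, and lifts the resulting pair of cubes back to $\er^d$.

The count of colours used here is borrowed from that second proof. Its authors liken it to the argument of Rochberg and Stein in Wagon's collection \cite{W}, and trace the underlying idea to the work of Berger, Felzenbaum and Fraenkel on covering systems. A short discrete form of the count, for partitions of $\{0,1\}^d$ into subcubes, appears in \cite[Section 2.2]{F}, where it is credited to Kisielewicz. It corresponds to the case $S-u\subseteq\{-\frac12,0,\frac12\}^d$ of Theorem \ref{cover}, in which each axis is cut at one place only.

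What this note adds is the choice of the board. We use the corners of the box spanned by the origin and the \textit{nearest vertex} of the packing with positive coordinates. This one extremal choice does the work of the passage to a subspace, the localization and the lifting. The proof relies on no earlier result.

\begin{tw}[rigidity theorem \cite{KP}]
\label{rt}
The union of a packing $I+S$ is rough, and hence rigid, provided that $S$ contains no odd pair.
\end{tw}

We prove the contrapositive.

\begin{tw}
\label{cover}
If a packing $I+S$ covers a cube $I+u$ with $u\notin S$, then $S$ contains an odd pair.
\end{tw}

\proof Translate so that $u=0$, and discard the cubes that miss $I$. Then $S\subset(-1,1)^d$, and $S$ is finite, as its cubes are disjoint and lie in a bounded set. Each cube $I+s$ has a vertex $\bar s$ in $(0,1]^d$, namely
$$
\bar s_i=\begin{cases} s_i & \text{if $s_i>0$,}\\ s_i+1 & \text{if $s_i\le 0$.}\end{cases}
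$$
Among these vertices choose one, $v$, nearest to the origin, and put
$$
X=I\cap\bigl(\{0,v_1\}\times\cdots\times\{0,v_d\}\bigr).
$$
Colour $x\in X$ white or black according as $|\{i\colon x_i=v_i\}|$ is even or odd. Whenever $v_i<1$, exchanging $0$ and $v_i$ in the $i$-th coordinate matches the white points of $X$ with the black ones. Such an $i$ exists because $0\notin S$. So $X$ is \textit{balanced}: it has equally many points of each colour. There are two kinds of cubes.

\smallskip
(a) \textit{If $\bar s\neq v$, then $X\cap(I+s)$ is balanced.} Indeed, since $v$ is nearest, $v_i<\bar s_i\le 1$ for some $i$. The interval $[s_i,s_i+1)$ contains neither of $0$, $v_i$ if $s_i>0$, and both if $s_i\le 0$. Hence the $i$-th exchange preserves $X\cap(I+s)$.

\smallskip
(b) \textit{If $\bar s=v$, then $X\cap(I+s)$ is a single point, whose colour is the parity of $|\{i\colon s_i>0\}|$.} Indeed, of the numbers $0$, $v_i$, the interval $[s_i,s_i+1)$ contains only $v_i=s_i<1$ if $s_i>0$, and only $0$ if $s_i\le 0$.

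\smallskip
The cubes partition the balanced set $X$, and case (b) occurs at least once. Therefore it occurs with both colours, say for $t$ and $t'$. Then there is an odd number of indices $i$ at which exactly one of $t_i$, $t'_i$ is positive. As $\bar t=\overline{t'}$, we have $|t_i-t'_i|=1$ at these indices and $t_i=t'_i$ at all others.\hfill$\square$

\begin{center}
\begin{tikzpicture}[scale=2.1]
\fill[gray!25] (0,0) rectangle (1,1);
\draw (-0.6,-0.5) rectangle (0.4,0.5);
\draw (-0.6,0.5) rectangle (0.4,1.5);
\draw (0.4,-0.2) rectangle (1.4,0.8);
\draw (0.4,0.8) rectangle (1.4,1.8);
\filldraw[fill=white] (0,0) circle (0.035);
\filldraw[fill=white] (0.4,0.5) circle (0.035);
\filldraw (0.4,0) circle (0.035);
\filldraw (0,0.5) circle (0.035);
\node at (-0.11,-0.04) {\footnotesize $0$};
\node at (0.52,0.5) {\footnotesize $v$};
\node at (-0.33,-0.36) {\footnotesize $I+t$};
\node at (-0.31,1.35) {\footnotesize $I+t'$};
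\node at (1.18,-0.1) {\footnotesize $I+s$};
\end{tikzpicture}
\end{center}

\noindent{\footnotesize Fig. 1. Four half-open squares cover $I$ (shaded); the dots form $X$. The square $I+s$ takes the two dots on the right, one of each colour. The squares $I+t$ and $I+t'$, which have $v$ as a vertex, take one dot each.}

\medskip
This finishes the proof of the rigidity theorem. The rest of the note shows that the refinement and the main consequences given in \cite{KP} remain available.

\begin{uwa}
\label{strong}
In the setting of Theorem \ref{cover}, keep only the cubes that meet $I+u$, and put $\langle s\rangle=\{i\colon s_i\neq u_i\}$. Remark 1 of \cite{KP} states that \textit{every} $t$ for which $\langle t\rangle$ is maximal under inclusion belongs to an odd pair $t,t'$ with $\langle t'\rangle=\langle t\rangle$. To obtain this, move the lower corner of the board; the argument then becomes a discrete form of the second proof in \cite{KP}.

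Let $u=0$ and $v=\bar t$, so that $\langle t\rangle=\{i\colon v_i<1\}\neq\emptyset$. Let $a_i$ be the largest element of $\{0\}\cup\{\bar s_i\colon s\in S\}$ smaller than $v_i$, and take $X=I\cap\prod_i\{a_i,v_i\}$, coloured as before. If $\bar s$ agrees with $v$ on $\langle t\rangle$, then $\langle s\rangle\supseteq\langle t\rangle$, and maximality forces $\bar s=v$. So if $\bar s\neq v$, then $\bar s_i\notin(a_i,v_i]$ for some $i\in\langle t\rangle$. The $i$-th side of $I\cap(I+s)$, which is $[0,\bar s_i)$ or $[\bar s_i,1)$, then contains both or neither of $a_i$, $v_i$. This gives (a), and (b) holds with $a_i$ in place of the point $0$. The same count yields an odd pair $t,t'$ with $\overline{t'}=\bar t$, and in particular $\langle t'\rangle=\langle t\rangle$.
\end{uwa}

\begin{tw}[chess board theorem \cite{KP}]
Every packing $I+S$ splits into two parts, one of them possibly empty, whose unions are rough. One may take the parts $I+S^0$ and $I+S^1$, where
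$$
S^j=\{s\in S\colon \lfloor s_1\rfloor+\cdots+\lfloor s_d\rfloor\equiv j \pmod 2\}.
$$
\end{tw}

\proof For an odd pair $t,t'$, the integer $\sum_i(\lfloor t_i\rfloor-\lfloor t'_i\rfloor)=\sum_i(t_i-t'_i)$ is odd. Thus neither $S^0$ nor $S^1$ contains such a pair, and Theorem \ref{rt} applies to both.\hfill$\square$

\medskip
For tilings of the whole space, Remark \ref{strong} supplies an odd pair in each orthant. The deduction is the one made in \cite{KP}.

\begin{tw}[\cite{KP}]
Let $I+S$ tile $\er^d$, let $t\in S$, and let $\varepsilon\in\{-1,1\}^d$. Then $t$ forms an odd pair with some $t'\in S$ such that $t'_i-t_i\in\{0,\varepsilon_i\}$ for all $i\in[d]$.
\end{tw}

\proof Put $u=t+\varepsilon/2$. The cube $I+u$ meets $I+t$ and differs from it, so $u\notin S$. Since $\langle t\rangle=[d]$, Remark \ref{strong} gives an odd pair $t,t'$ in $S$ with $I+t'$ meeting $I+u$. Each integer $t'_i-t_i$ is then at distance less than $1$ from $\varepsilon_i/2$, so it equals $0$ or $\varepsilon_i$.\hfill$\square$

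\end{document}
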